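# The stable cohomology of the universal Picard variety by counting divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ebert and Randal-Williams on the cohomology of the universal Picard varieties, or equivalently of the extended mapping class groups. The twisted kappa classes are independent because they become power sums on the line bundles $\mathcal O(\sum m_ap_a)$. They generate because sorting effective divisors by multiplicities bounds each Betti number by the number of monomials. The integral statement follows from a direct calculation of $H_2$. The only deep inputs concern ordinary mapping class groups with constant coefficients.

## 1. Introduction

Fix $g\ge2$ and $k\in\mathbb Z$. Let $\Sigma$ be a closed oriented surface of genus $g$, with Euler characteristic $\chi=2-2g$ and mapping class group $\Gamma$. Put $M=B\mathrm{Diff}^+(\Sigma)$, so that $M\simeq B\Gamma$ by Earle–Eells. Let $F$ be the space of degree $k$ maps $\Sigma\to\mathbb{CP}^\infty$, and set
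$$S=F\times_{\mathrm{Diff}^+(\Sigma)}E\mathrm{Diff}^+(\Sigma),\qquad P=B\pi_1(S),$$
with the canonical map $\Pi:S\to P$. The group $\pi_1(S)$ is the extended mapping class group $\widetilde\Gamma_g(k)$, and $P$ is the homotopy type of the universal Picard variety of degree $k$.

The space $S$ classifies *families*: oriented $\Sigma$-bundles $\pi:E\to B$ with a complex line bundle $L\to E$ of fibre degree $k$. Let $e$ be the Euler class of the vertical tangent bundle $T$, and define
$$\kappa_{i,j}=\pi_!\big(e^{i+1}c_1(L)^j\big)\in H^{2i+2j}(S;\mathbb Z)\qquad(i\ge-1,\ j\ge0).$$
The classes $\kappa_i=\kappa_{i,0}$ and the Hodge class $\lambda$ come from $M$. Let $I$ be the set of pairs $(i,j)$ with $i\ge-1$, $j\ge0$ and $i+j>0$.

**Main Theorem** (Ebert–Randal-Williams [ER, Theorems E and F]).

**(a)** *The map $\Pi^*$ is injective on rational cohomology in all degrees. There are classes $\nu_{i,j}\in H^{2i+2j}(P;\mathbb Q)$, for $i\ge-1$ and $j\ge0$, with $\nu_{i,0}=\kappa_i$ and $\Pi^*\nu_{i,j}\equiv\kappa_{i,j}$ modulo $(\kappa_{0,1})$. The maps*
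$$\mathbb Q[\kappa_{i,j}:(i,j)\in I]\to H^*(S;\mathbb Q),\qquad \mathbb Q[\nu_{i,j}:(i,j)\in I\setminus\{(0,1)\}]\to H^*(P;\mathbb Q)$$
*are isomorphisms in all degrees $d$ with $3d\le2g-2$.*

**(b)** *Let $g\ge6$ and $\delta=\gcd(2g-2,\,g+k-1)$, and use integer coefficients. Then $H^1(S)=H^3(S)=0$, and $H^2(S)$ is free with basis $\lambda$, $\kappa_{0,1}$ and $\zeta=\frac12(\kappa_{0,1}-\kappa_{-1,2})$. Moreover:*

- *$H^1(P)=0$.*
- *$H^2(P)$ injects into $H^2(S)$ and has a basis $\lambda,\eta$, where $\Pi^*\eta=\frac1\delta\big(k\kappa_{0,1}+(g-1)\kappa_{-1,2}\big)$.*
- *$H^3(P)\cong\mathbb Z/\delta$, generated by a class $\theta:P\to K(\mathbb Z,3)$ whose homotopy fibre is $\Pi:S\to P$.*

Part (a) is stated in [ER] for $3d\le2g-3$. The slightly larger range also follows from the final version of [R1].

### Previous work

The proof in [ER] rests on three ingredients:

1. Homological stability for surfaces with a map to $\mathbb{CP}^\infty$ [CM, Bo, R1], including Randal-Williams's theorem on closing the last boundary component.
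2. Cohen and Madsen's extension of the Madsen–Weiss theorem to such surfaces [CM].
3. For (b), the low homotopy groups of the spectrum $\mathbf{MTSO}(2)\wedge\mathbb{CP}^\infty_+$ and the index theorem for families.

Kawazumi [Ka] had computed the rational algebra for one boundary component and $k=0$. Kouvidakis [Ko] and Melo–Viviani [MV] computed the algebraic Picard groups that correspond to $H^2$.

Looijenga [Lo] determined the stable rational cohomology of $P$ as a module over that of $M$. He computes the cohomology rings of the fibre powers of the universal curve by stratifying them. He then takes symmetric invariants and applies Macdonald's description of the Abel–Jacobi map. I take the use of the Abel–Jacobi map and of a stratification from him.

### What is new

The contribution is the proof, which uses none of ingredients 1–3. Its key point is that the power-sum formula (3) below gives algebraic independence at once. The stratification then has to supply only an inequality of dimensions. No products of strata and no differentials need to be computed. The classes $\nu_{i,j}$ come from Leray–Hirsch, independently of (b).

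The whole proof is in §§2–5. Section 6 is a supplement. It shows that the same stratification also proves ingredient 1 and handles boundary components and marked points.

### Results used

Call a map *$h$-acyclic* if its relative integral homology vanishes in degrees $\le h$. Such a map is an isomorphism on homology and cohomology in degrees $\le h-1$. Write $\Gamma_{g,r}$ for the mapping class group with $r$ boundary circles. Besides textbook material, we use the following three results.

**(H) Harer stability** ([Ha], with the range of [Bo, R1]; see [Wa, Theorems 1.1 and 1.2]). The map $B\Gamma_{g,r+1}\to B\Gamma_{g,r}$ that glues in a disc is $(\frac{2g}3+1)$-acyclic for $r\ge0$. The map $B\Gamma_{g,r+1}\to B\Gamma_{g+1,r}$ that glues a pair of pants along two circles is $\frac{2g+1}3$-acyclic for $r\ge1$.

**(MW) Mumford's conjecture** ([MW], with the range from (H)). The map $\mathbb Q[\kappa_1,\kappa_2,\dots]\to H^*(M;\mathbb Q)$ is an isomorphism in degrees $3d\le2g-2$.

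**(L) Low degrees** (Powell, Harer; see [FM, Chapter 5] and [AC]). For $g\ge6$ we have $H_1(M;\mathbb Z)=0$, and $\lambda:H_2(M;\mathbb Z)\to\mathbb Z$ is an isomorphism.

Any proof must use or reprove (MW), since (a) implies it: for $k=0$, the trivial line bundle gives a section $M\to S$ that kills every $\kappa_{i,j}$ with $j>0$. Our main step, Proposition 2, does not use (MW).

## 2. Preliminaries

**The homotopy type of $S$.** We have $\pi_iF=H^{2-i}(\Sigma;\mathbb Z)$ for $i\ge1$. A loop in $F$ is a line bundle on $S^1\times\Sigma$. Its class in
$$H:=H^1(\Sigma;\mathbb Z)=\pi_1F$$
is the $H^1\otimes H^1$ component of $c_1$. Evaluation at a point of $\Sigma$ identifies $\pi_2F$ with $\pi_2\mathbb{CP}^\infty$.

Let $u\in H^2(\Sigma)$ and $x\in H^2(\mathbb{CP}^\infty)$ be the standard generators. Let $\Xi:\mathbb{CP}^\infty\to F\to S$ classify the product family with $c_1(L)=x+ku$. As $M$ is aspherical, $\Xi$ is an isomorphism on $\pi_i$ for $i\ge2$. So there is a fibre sequence
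$$\mathbb{CP}^\infty\xrightarrow{\ \Xi\ }S\xrightarrow{\ \Pi\ }P.\tag{1}$$
On a product family $e=\chi u$, and therefore
$$\Xi^*\lambda=0,\qquad \Xi^*\kappa_{0,1}=\chi x,\qquad \Xi^*\kappa_{-1,2}=2kx.\tag{2}$$

**Marked points.** Let $M_\ell\to M$ be the bundle of ordered configurations of $\ell$ distinct points in the fibres of the universal surface bundle. Let $e_a\in H^2(M_\ell;\mathbb Z)$ be the Euler class of the tangent line at the $a$th point. The following is well known [Lo, BT].

**Lemma 1.** *The map $M_\ell\to M\times(\mathbb{CP}^\infty)^\ell$ given by the projection and the $e_a$ is $(\frac{2g}3+1)$-acyclic. In particular, $H^*(M_\ell)=H^*(M)[e_1,\dots,e_\ell]$ in degrees $\le2g/3$, for every $\ell$.*

*Proof.* By the relative Serre spectral sequence:

$(*)$ A map of fibrations over a fixed base that is $h$-acyclic on fibres is $h$-acyclic.

Our map lies over $(\mathbb{CP}^\infty)^\ell$. A framed point is equivalent to a boundary circle, so on homotopy fibres the map is $B\Gamma_{g,\ell}\to B\Gamma$, which glues in $\ell$ discs. Apply (H). ∎

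## 3. The rational cohomology of $S$

In §§3–4 coefficients are rational. Let $R=H^*(M)$, which is finite-dimensional in each degree. Let
$$A=R[z_{i,j}:(i,j)\in I,\ j\ge1],\qquad \deg z_{i,j}=2i+2j.$$

**Proposition 2.** *The $R$-algebra map $A\to H^*(S)$ with $z_{i,j}\mapsto\kappa_{i,j}$ is an isomorphism in degrees $d\le2g/3$.*

Fix such a $d$. We show that the map is injective in degree $d$, and then that $\dim H^d(S)\le\dim A^d$.

### Injectivity

Consider the surface bundle over $M_{\ell+1}$, with its disjoint sections $p_0,\dots,p_\ell$ and their dual classes $\sigma_0,\dots,\sigma_\ell$. Given any integers $m_1,\dots,m_\ell$, choose $m_0$ so that $\sum m_a=k$. The line bundle with $c_1=\sum m_a\sigma_a$ defines a map $M_{\ell+1}\to S$. We have
$$\sigma_a\sigma_b=0\ \ (a\ne b),\qquad \pi_!(\sigma_ay)=p_a^*y,\qquad p_a^*\sigma_a=p_a^*e=e_a.$$
Hence, for $j\ge1$, pulling back along this map gives
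$$\kappa_{i,j}\longmapsto\sum_a m_a^{\,j}e_a^{\,i+j}.\tag{3}$$

Suppose that $f\in A^d$ maps to zero in $H^d(S)$. It involves a finite set $J$ of indices $(i,j)$, so we may view it as an $R$-valued polynomial function on $\mathbb Q^J$. Put
$$v(m,t)=(m^jt^{i+j})_{(i,j)\in J}.$$
By (3) and Lemma 1, $f\big(\sum_a v(m_a,e_a)\big)=0$ in the *polynomial ring* $R[e_0,\dots,e_\ell]$. Substitute $e_0=0$, which removes the term $a=0$, and substitute arbitrary integers for the other $e_a$. Since $\ell$ is arbitrary, $f$ vanishes at every finite sum of vectors $v(m,t)$ with $m,t\in\mathbb Z$.

The monomials $m^jt^{i+j}$ are distinct, so these vectors span $\mathbb Q^J$. Thus $f$ vanishes at all non-negative integer combinations of some basis of $\mathbb Q^J$. It follows that $f=0$.

### Replacing line bundles by divisors

Give $\Sigma$ a complex structure, and let $\mathcal D\subset\mathrm{Sym}^N\Sigma\times\Sigma$ be the universal divisor.

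**Lemma 3.** *For $N\ge2g$, the map $\mathrm{Sym}^N\Sigma\to\mathrm{Map}_N(\Sigma,\mathbb{CP}^\infty)$ that classifies $\mathcal O(\mathcal D)$ is an isomorphism on $\pi_i$ for $i\le2(N-g)$.*

*Proof.* By Abel's theorem and Riemann–Roch, $\mathrm{Sym}^N\Sigma$ is a bundle over the Jacobian with fibres $|D|\cong\mathbb{CP}^{N-g}$. So $\pi_1=H_1(\Sigma;\mathbb Z)$, $\pi_2=\pi_2|D|$, and $\pi_i=0$ for $3\le i\le2(N-g)$.

Move one point of a divisor around a loop $\gamma$. The resulting divisor in $S^1\times\Sigma$ is the graph of $\gamma$ plus constant sections. So the map on $\pi_1$ is Poincaré duality, up to sign.

The restriction of $\mathcal O(\mathcal D)$ to $|D|\times\{p\}$ is $\mathcal O(1)$, because the divisors through $p$ form a hyperplane. So the map on $\pi_2$ is also an isomorphism. ∎

Let $Y$ be the fibrewise $N$th symmetric power of the universal curve over Teichmüller space. It is a complex manifold with an action of $\Gamma$. Take $N=k+q(2g-2)$ with $q$ large. The equivariant line bundle $\mathcal O(\mathcal D)\otimes T^{\otimes q}$ has fibre degree $k$, so it defines a map $Y\times_\Gamma E\Gamma\to S$ over $M$. On fibres this is the map of Lemma 3, followed by the equivalence given by tensoring with $T^{\otimes q}$. For large $q$ we get
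$$H^d(S)\cong H^d_\Gamma(Y).$$

### The dimension bound

For a partition $\mu=(m_1,\dots,m_\ell)$ of $N$, let $Y_\mu\subset Y$ consist of the divisors $\sum m_ap_a$ with distinct $p_a$. It is an invariant complex submanifold of codimension
$$c(\mu)=\sum_a(m_a-1).$$
Its Borel construction is $M_\ell/G_\mu$. Here $G_\mu$ is the finite group that permutes points of equal multiplicity, and it acts freely.

The union $U_c$ of the strata of codimension $\le c$ is open. The strata of codimension exactly $c$ are disjoint closed submanifolds of $U_c$. The Thom isomorphism gives exact sequences
$$\bigoplus_{c(\mu)=c}H_\Gamma^{d-2c}(Y_\mu)\to H^d_\Gamma(U_c)\to H^d_\Gamma(U_{c-1}).$$
Therefore
$$\dim H^d(S)\le\sum_\mu\dim H^{d-2c(\mu)}(M_\ell)^{G_\mu}.\tag{4}$$

Fix a homogeneous basis of $R$. By Lemma 1, the space indexed by $\mu$ in (4) has a basis of elements
$$\rho\cdot\big(\text{sum of the $G_\mu$-orbit of }e_1^{b_1}\cdots e_\ell^{b_\ell}\big),$$
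with $\rho$ in the basis of $R$. The partition and the orbit together amount to the multiset of pairs $(m_a,b_a)$. Assign to this basis element the monomial
$$\rho\prod_{a:\ (m_a,b_a)\ne(1,0)}z_{b_a-1,\,m_a}\in A.$$
It has degree $d$, because $\deg z_{b-1,m}=2b+2(m-1)$.

This monomial determines $\rho$ and all the pairs other than $(1,0)$. The equation $\sum m_a=N$ then determines how often $(1,0)$ occurs. So the assignment is injective, and the right side of (4) is at most $\dim A^d$. This proves Proposition 2. ∎

## 4. Proof of (a)

The statement about $H^*(S)$ is Proposition 2 combined with (MW).

By (2), the powers of $\kappa_{0,1}$ restrict to a basis of the cohomology of the fibre of (1). By Leray–Hirsch,
$$H^*(S)=H^*(P)[\kappa_{0,1}]$$
is a polynomial extension, in all degrees. So $\Pi^*$ is injective and induces a ring isomorphism
$$H^*(P)\cong H^*(S)/(\kappa_{0,1}).$$
Define $\nu_{i,j}$ to be the class corresponding to $\kappa_{i,j}$. The description of $H^*(P)$ now follows from that of $H^*(S)$. Finally, $S\to M$ factors through $P$ because $M$ is aspherical, so $\nu_{i,0}=\kappa_i$. ∎

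## 5. Proof of (b)

Now $g\ge6$ and coefficients are integral. The group $\Gamma$ acts on $H$ through all of $\mathrm{Sp}_{2g}(\mathbb Z)$, so the coinvariants $H_\Gamma$ vanish. With (L), this gives $H_1(S)=0$. Hence $H^1(S)=0$ and $H^2(S)=\mathrm{Hom}(H_2(S),\mathbb Z)$.

Every class in $H_2(S)$ is represented by a family over a closed oriented surface. Its total space is a 4-manifold with $w_2\equiv e$ modulo 2, so Wu's formula gives $c_1(L)^2\equiv e\,c_1(L)$ modulo 2. Thus $\zeta$ is a well-defined integral class.

**Lemma 4.** *The map $\phi=(\lambda,\kappa_{0,1},\zeta):H_2(S)\to\mathbb Z^3$ is an isomorphism.*

*Proof.* Let $K\subset H_2(S)$ be the kernel of $\lambda$. By (L), it is the kernel of $H_2(S)\to H_2(M)$. Let $K_0\subset K$ be the image of $H_2(F)$.

*Step 1: $\phi$ maps $K_0$ isomorphically onto $0\oplus\chi\mathbb Z\oplus\mathbb Z$.*

Let $s\in H_2(F)$ be the class of the generator of $\pi_2F$. Choose $\alpha,\beta\in H$ with $\alpha\beta=u$. Let $t\in H_2(F)$ be the class of the product family over $S^1\times S^1$ with
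$$c_1(L)=ku+x_1\alpha+x_2\beta,$$
where $x_1,x_2$ is the standard basis of $H^1(S^1\times S^1)$. On this family $e\,c_1(L)=0$ and $c_1(L)^2=-2x_1x_2u$. Together with (2), this gives
$$\phi(s)=(0,\chi,1-g-k),\qquad\phi(t)=(0,0,1).$$
So it suffices to show that $s$ and $t$ generate $K_0$.

In Hopf's exact sequence $\pi_2F\to H_2(F)\to\Lambda^2H\to0$, the class $t$ maps to $\pm\alpha\wedge\beta$. The $\Gamma$-orbit of $\alpha\wedge\beta$ consists of all $v\wedge w$ with $vw=u$. This orbit spans $\Lambda^2H$. Indeed, if $v,w$ belong to a symplectic basis and $vw=0$, choose $v'$ with $vv'=u$ and write
$$v\wedge w=v\wedge(v'+w)-v\wedge v'.$$
Thus $s$ and $t$ generate $H_2(F)_\Gamma$, which surjects onto $K_0$.

*Step 2: $K/K_0$ has order at most $|\chi|$.*

By the Serre spectral sequence of $F\to S\to M$, the group $K/K_0$ is a quotient of $H_1(\Gamma;H)$. Morita [Mo] showed that $H_1(\Gamma;H)\cong\mathbb Z/\chi$. In our range this follows from Lemma 1, using the spectral sequence of $\Sigma\to M_1\to M$. The map $H_3(M_1)\to H_3(M)$ is onto, so no differential hits $E^2_{1,1}$, and
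$$H_1(\Gamma;H)\cong\ker\big(H_2(M_1)\to H_2(M)\big)\big/\langle[\Sigma]\rangle.$$
The class $e_1$ identifies this kernel with $\mathbb Z$ and takes the value $\chi$ on $[\Sigma]$.

*Step 3: $\phi$ is onto.*

By Lemma 1 and (L), the map $(\lambda,e_1,e_2):H_2(M_2)\to\mathbb Z^3$ is onto. For the line bundle $\mathcal O(p_1+(k-1)p_2)$, formula (3) gives $\kappa_{0,1}=e_1+(k-1)e_2$. So $(\lambda,\kappa_{0,1}):H_2(S)\to\mathbb Z^2$ is onto. Since $\phi(t)=(0,0,1)$, so is $\phi$.

By Steps 1 and 3, $\phi$ induces a surjection $K/K_0\to\mathbb Z/\chi$. By Step 2, this is a bijection. Hence $\ker\phi\subset K_0$, and Step 1 gives $\ker\phi=0$. ∎

Lemma 4 gives the basis of $H^2(S)$. It also shows that $H^3(S)=\mathrm{Hom}(H_3(S),\mathbb Z)$. This group vanishes by (a), since $9\le2g-2$.

In the fibration (1), the group $\pi_1P$ fixes $\Xi^*\kappa_{0,1}=\chi x$, so it fixes $x$. The fibration is therefore principal, classified by the transgression $\theta\in H^3(P)$ of $x$. Its Serre spectral sequence gives $H^1(P)=0$ and an exact sequence
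$$0\to H^2(P)\xrightarrow{\ \Pi^*\ }H^2(S)\xrightarrow{\ \Xi^*\ }\mathbb Zx\xrightarrow{\ x\mapsto\theta\ }H^3(P)\to0.$$
By (2), $\Xi^*$ sends $\lambda,\kappa_{0,1},\zeta$ to $0$, $(2-2g)x$ and $(1-g-k)x$. Its cokernel is $\mathbb Z/\delta$. Its kernel has basis $\lambda$ and
$$\frac{(g+k-1)\kappa_{0,1}-(2g-2)\zeta}{\delta}=\frac{k\kappa_{0,1}+(g-1)\kappa_{-1,2}}{\delta}.$$
This completes the proof of the Main Theorem. ∎

## 6. Supplement: stability, boundary and marked points

Let $W$ be a compact surface of genus $g\ge2$ with $r$ boundary circles and $n$ marked points. Define $S(W,k)$ like $S$, with diffeomorphisms fixed and line bundles trivialised on the boundary and the marked points. Let $W^\circ$ be the interior with the marked points removed, and put $H_W=H^1_c(W^\circ;\mathbb Z)$. If $r+n>0$, the fibre of $S(W,k)\to B\mathrm{Diff}(W)$ is a $K(H_W,1)$, so $S(W,k)$ is aspherical.

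The universal $W$-bundle carries the line bundle $\Lambda_W=T^*(\sum p_a)$. It is trivialised by residues at the marked points and by the boundary direction along the boundary. Its degree is $w=2g-2+r+n>0$.

**Proposition 5** ([CM, Bo, R1, ER]). *Let $W'=W\cup V$, where $V$ is a disc or a pair of pants glued along two circles. Put $h=\frac{2g}3+1$ or $h=\frac{2g+1}3$ respectively. Then $S(W,k)\to S(W',k)$ is $h$-acyclic.*

*Proof.* Over $B\mathrm{Diff}(W)$, the restriction of $\Lambda_{W'}$ to $V$ is the constant bundle $T^*V$. Its trivialisation on $V\cap\partial W'$ extends over $V$, because $V$ has a boundary circle not in $\partial W'$. Tensoring with powers of $\Lambda_{W'}$ therefore gives compatible equivalences of the source and target that raise the degree. So we may assume that $k=N$ is large.

Choose a fibrewise complex structure on the universal $W'$-bundle and pull it back to the $W$-bundle. Let $X(W)\to B\mathrm{Diff}(W)$ be the bundle with fibre $\mathrm{Sym}^NW^\circ$. The bundle $\mathcal O(\mathcal D)$ is trivialised away from $\mathcal D$ by its canonical section. It defines maps $X(W)\to S(W,N)$ compatible with gluing.

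These maps are highly connected for large $N$. If $W^\circ$ is closed, this is Lemma 3. Otherwise $W^\circ$ is homotopy equivalent to $\mathbb C$ minus $b$ points, for some $b$. Then $\mathrm{Sym}^NW^\circ$ is equivalent to the space of monic polynomials of degree $N$ that vanish at none of these points. For $N\ge b$ this space is $(\mathbb C^\times)^b\times\mathbb C^{N-b}$, a $K(H_1(W^\circ),1)$. As in Lemma 3, the map on $\pi_1$ is Poincaré duality, so the map on fibres is an equivalence.

It remains to treat $X(W)\to X(W')$. Fibrewise it is an open embedding that preserves the strata of §3 and their complex normal bundles. The map on the stratum $\mu$ lies over $BG_\mu$, and on homotopy fibres it is the gluing map for surfaces with $n+\ell$ marked points. That map lies over $(\mathbb{CP}^\infty)^{n+\ell}$, and on homotopy fibres it is a map in (H). Applying $(*)$ twice shows that the map on each stratum is $h$-acyclic. The Thom isomorphism and induction on codimension finish the proof. ∎

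Gluing a pair of pants along one circle has the gluing of a disc as a left homotopy inverse. So it is a homology isomorphism in degrees $\le2g/3$.

The proof of Lemma 1, with Proposition 5 in place of (H), shows that $S(W,k)\to S\times(\mathbb{CP}^\infty)^n$ is a homology isomorphism in degrees $\le2g/3$. Hence
$$H^*(S(W,k);\mathbb Q)=\mathbb Q[e_1,\dots,e_n]\otimes\mathbb Q[\kappa_{i,j}:(i,j)\in I]\quad\text{in degrees }3d\le2g-2.\tag{5}$$

Lieberman's weight trick, used in a similar way in [R2], now recovers [ER, Theorem G].

**Corollary 6.** *The rational spectral sequence of the extension $H_W\to\pi_1S(W,k)\to\pi_0\mathrm{Diff}(W)$ collapses at $E_2$. In total degrees $3d\le2g-2$, the algebra $E_2$ is polynomial on the $e_a$, of bidegree $(2,0)$, and on classes of bidegree $(2i+j,j)$ for $(i,j)\in I$. The pair $(0,1)$ is omitted if $r=n=0$.*

*Proof.* The operation $L\mapsto L^{\otimes w}\otimes\Lambda_W^{\otimes(-k)}$ gives a map $S(W,k)\to S(W,0)$ over $B\mathrm{Diff}(W)$. It multiplies $H_W$ by $w$, so it induces an isomorphism of rational spectral sequences. We may thus take $k=0$.

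The operation $L\mapsto L^{\otimes2}$ then acts on row $q$ by $2^q$. So all differentials vanish, and row $q$ is identified with the $2^q$-eigenspace in cohomology. The operation fixes $e_a$ and multiplies $\kappa_{i,j}$, hence also $\nu_{i,j}$, by $2^j$. Now apply (5) if $r+n>0$, and (a) otherwise. ∎

We have neither used nor reproved Cohen and Madsen's identification of the stable integral homology with that of an infinite loop space.
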